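# Short proofs of the Kahle–Meckes limit theorems for Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three limit theorems of Kahle and Meckes for Betti numbers of random clique, Čech and Vietoris–Rips complexes. For clique complexes, an elementary inequality for ranks shows that the Betti number fluctuates like a multiple of the number of edges. For the two geometric models, Möbius inversion and a single Chen–Stein computation give the variance, the Poisson limit and the normal limit together. The proofs work over every field and cover the full parameter ranges originally stated, including the parts excluded in the authors' erratum.

## 1. Results and background

Throughout, $k\ge1$ is fixed and $\beta_k$ is the $k$th Betti number over an arbitrary fixed field. Limits are taken as $n\to\infty$, and estimates hold for large $n$. Implied constants depend only on $k$ in Theorem A, and only on $k,d,\varphi$ in Theorem B.

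### Statements

The random clique complex $X(n,p)$ has the cliques of the random graph $G(n,p)$ as its faces. Let $f_j$ be its number of $j$-dimensional faces, so that $f_1$ is the number of edges.

**Theorem A.** *Suppose $np^k\to\infty$ and $np^{k+1}\to0$. Put*
$$
\varepsilon=\frac1{np^k}+np^{k+1},\qquad 
\mu=\binom{n-2}{k-1}p^{\binom{k+1}2-1},\qquad 
\sigma^2=\mu^2\binom n2p(1-p).
$$
*Then $\beta_k=\beta_k(X(n,p))$ satisfies*
$$
\operatorname{Var}(\beta_k-\mu f_1)=O(\varepsilon\sigma^2).
$$
*Consequently $\operatorname{Var}\beta_k\sim\sigma^2$ and $(\beta_k-\mathbb E\beta_k)/\sqrt{\operatorname{Var}\beta_k}\Rightarrow\mathcal N(0,1)$.*

For the geometric models, let $X_1,\dots,X_n$ be independent points of $\mathbb R^d$ with a common bounded density $\varphi$, and let $r=r_n>0$. A subset of $[n]$ is a face of the *Čech complex* if the balls of radius $r$ about the corresponding points have a common point. It is a face of the *Vietoris–Rips complex* if these balls meet pairwise. The balls may be open or closed. Set
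$$
m=\begin{cases}k+2&\text{for the Čech complex, with }k\le d-1,\\ 2k+2&\text{for the Vietoris–Rips complex, with }d\ge2.\end{cases}
$$
For $k\ge d$ the Čech complex has $\beta_k=0$ by the nerve theorem. We write $d_{TV}(U,V)=\sup_S|\mathbb P(U\in S)-\mathbb P(V\in S)|$.

**Theorem B.** *In either geometric model, suppose $\rho=nr^d\to0$. Put $\tau=n^mr^{d(m-1)}$ and $\lambda=\mathbb E\beta_k$. Then, for a constant $c\in(0,\infty)$,*
$$
\lambda\sim c\tau,\qquad 
\operatorname{Var}\beta_k=(1+O(\rho))\lambda,\qquad 
d_{TV}(\beta_k,\operatorname{Po}(\lambda))=O(\rho\min\{1,\lambda\}).
$$
*In particular:*

1. *If $\tau\to0$, then $\mathbb P(\beta_k=0)\to1$.*
2. *If $\tau\to\alpha\in(0,\infty)$, then $d_{TV}(\beta_k,\operatorname{Po}(\lambda))=O(\min\{1,\alpha\}\,nr^d)$.*
3. *If $\tau\to\infty$, then $(\beta_k-\mathbb E\beta_k)/\sqrt{\operatorname{Var}\beta_k}\Rightarrow\mathcal N(0,1)$.*

In cases 1 and 2 the hypothesis $\rho\to0$ is automatic, since $\tau=n\rho^{m-1}$.

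Theorem A contains Theorem 2.4 of Kahle and Meckes [KM], and Theorem B contains their Theorems 3.2 and 4.2. The arXiv statement of their Theorem 3.2 has an index slip: the $k$ in its scale $n^kr^{d(k-1)}$ counts the vertices of an empty simplex, which contributes to $\beta_{k-2}$. We use the indexing of their erratum [KMe].

### Previous work

The normal limits in [KM] were argued by placing $\beta_k$ between two asymptotically normal counts. As Yogeshwaran pointed out, the means of these counts can be too far apart for that argument to work. The erratum [KMe] gives corrected proofs in smaller ranges.

- For clique complexes it assumes $n^{-1/k+\delta}\ll p\ll n^{-1/(k+1)-\delta}$ for some $\delta>0$. It proves a central limit theorem for the Euler characteristic using the normal approximation theorem of [BKR]. It then eliminates the other Betti numbers using Kahle's vanishing theorem for rational cohomology [K3], which rests on Garland's method and spectral gap estimates.
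- For Čech complexes it assumes $r=o(n^{-1/d-\delta})$. It truncates the component sizes, proves a normal limit for a Poisson sample, and de-Poissonizes. The Vietoris–Rips theorem in [KM] is stated with a similar polynomial restriction.

Dynamic and multi-parameter versions of the clique theorem, with probabilities that are fixed powers of $n$, appear in [TYA, OST]. Owada and Thomas [OT] removed $\delta$ for Čech complexes on a Poisson sample with bounded continuous density. They explicitly leave aside samples of fixed size. Versions for manifolds appear in [BM]. The asymptotics of the mean in Theorem B go back to Kahle [K2], building on Penrose [P].

### What is new

The main contribution is the two proofs. They use no cohomology vanishing theorem, no normal approximation theorem for dependent variables, no truncation and no Poissonization. The only central limit theorems needed are those for the binomial and Poisson distributions.

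The proofs also give more than the corrected results above. Theorem A has $\delta=0$ and allows any field. Theorem B has $\delta=0$ for samples of fixed size, and its total variation bound holds throughout the sparse regime. I know of no earlier proof of either theorem in this generality.

### Tools and credit

Beyond elementary probability and homology, we use one standard fact for each theorem.

For a function $F$ of graphs on $[n]$ and a pair $e$ of vertices, write $D_eF(G)=F(G+e)-F(G-e)$. Here $G+e$ and $G-e$ denote $G$ with $e$ made present or absent.

**Efron–Stein inequality** ([ES]; [BLM, Theorem 3.1]). *For $G=G(n,p)$,*
$$
\operatorname{Var}F\le p(1-p)\sum_e\mathbb E(D_eF)^2. \tag{ES}
$$

To see this, expand $F$ in the orthonormal basis of products of standardized edge indicators, with coefficients $\hat F(S)$. The two sides are $\sum_{S\ne\emptyset}\hat F(S)^2$ and $\sum_S|S|\hat F(S)^2$.

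**Solution of the Poisson Stein equation** ([BHJ, Lemma 1.1.1]). *For $\lambda>0$ and $S\subseteq\mathbb Z_{\ge0}$, there is $g:\mathbb Z_{\ge0}\to\mathbb R$ such that, for all $j\ge0$,*
$$
\lambda g(j+1)-jg(j)=\mathbf 1_S(j)-\mathbb P(\operatorname{Po}(\lambda)\in S),
\qquad |g(j+1)-g(j)|\le\min\{1,1/\lambda\}. \tag{St}
$$

The value $g(0)$ does not enter the equation, and we take $g(0)=g(1)$.

Several of the ideas below have precedents. Approximating a subgraph count by the edge count is the classical projection method [JLR, Chapter 6]. Yan [Y] uses (ES) to transfer a central limit theorem from clique counts to clique matchings. Our inequality (2) is a self-bounding property of the kind discussed in [BLM, Chapter 3]. The weights in Section 3 are those of low-density cluster expansions [EsS], and the computation with them adapts the local Chen–Stein argument [C, AGG] to signed summands.

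## 2. Proof of Theorem A

Let $R_j$ be the rank of the boundary map from $j$-chains to $(j-1)$-chains of the clique complex. Then
$$
\beta_k=f_k-R_k-R_{k+1}.
$$
We show that adding an edge changes $f_k$ by about $\mu$, and changes the two ranks by much less.

**Step 1: two inequalities for ranks.** Adding $e$ creates $D_ef_j$ new $j$-faces, each of which raises $R_j$ by $0$ or $1$. Hence
$$
0\le D_eR_j\le D_ef_j. \tag{1}
$$

Next, for a given graph $G$, choose $R_k$ faces of dimension $k$ whose boundaries are linearly independent. If we delete an edge $e\in G$, the chosen faces not containing $e$ survive, and their boundaries remain independent. So $D_eR_k$ is at most the number of chosen faces containing $e$. Each face has $\binom{k+1}2$ edges and $R_k\le f_{k-1}$, so
$$
\sum_{e\in G}D_eR_k\le\binom{k+1}2f_{k-1},
\qquad\text{whereas}\qquad
\sum_{e\in G}D_ef_k=\binom{k+1}2f_k. \tag{2}
$$

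Now fix a pair $e$ and write $D=D_e$. The variable $DF$ is independent of whether $e\in G$. By symmetry, the two sums in (2) therefore have expectations $\binom n2p\,\mathbb E DR_k$ and $\binom n2p\,\mathbb E Df_k$. Dividing gives
$$
\frac{\mathbb E DR_k}{\mathbb E Df_k}\le\frac{\mathbb Ef_{k-1}}{\mathbb Ef_k}=\frac{k+1}{(n-k)p^k}=O(\varepsilon). \tag{3}
$$

**Step 2: cliques through an edge.** We claim that
$$
\mathbb E Df_k=\mu,\qquad \operatorname{Var}(Df_k)=O(\varepsilon\mu^2),\qquad \mathbb E(Df_{k+1})^2=O(\varepsilon\mu^2). \tag{4}
$$

Let $j\in\{k,k+1\}$. The variable $Df_j$ is the sum, over $(j-1)$-element sets $S$ disjoint from $e$, of the indicator that $S\cup e$ is a clique in $G+e$. Its mean is
$$
\mu_j=\binom{n-2}{j-1}p^{\binom{j+1}2-1}.
$$
Thus $\mu_k=\mu$ and $\mu_{k+1}\le np^{k+1}\mu\le\varepsilon\mu$. Since $\binom{k+1}2-1\le k(k-1)$, we also have $\mu=\Omega((np^k)^{k-1})=\Omega(1)$.

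Expand $\operatorname{Var}(Df_j)$ as a sum of covariances over pairs $(S,S')$, and sort the pairs by $s=|S\cap S'|$.

- If $s=0$, the two indicators are independent.
- If $1\le s\le k-1$, they share $\binom{s+2}2-1=s(s+3)/2\le sk$ required edges. Such pairs form a fraction $O(n^{-s})$ of all pairs. They contribute $O(\mu_j^2(np^k)^{-s})=O(\varepsilon\mu_j^2)$.
- If $s=k$, then $j=k+1$ and $S=S'$. These pairs contribute at most $\mu_{k+1}$.

Hence $\operatorname{Var}(Df_k)=O(\varepsilon\mu^2)$ and $\mathbb E(Df_{k+1})^2=O(\mu_{k+1}^2+\mu_{k+1})=O(\varepsilon\mu^2)$. This proves (4).

**Step 3: conclusion.** Since $Df_1=1$,
$$
D(\beta_k-\mu f_1)=(Df_k-\mu)-DR_k-DR_{k+1}.
$$
By (1) and (4), the first and third terms on the right have second moment $O(\varepsilon\mu^2)$. For the middle term, (1) gives
$$
0\le DR_k\le\min\{DR_k,\mu\}+|Df_k-\mu|.
$$
Therefore, by (3) and (4),
$$
\mathbb E(DR_k)^2\le2\mu\,\mathbb E DR_k+2\operatorname{Var}(Df_k)=O(\varepsilon\mu^2).
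$$
Now (ES) yields $\operatorname{Var}(\beta_k-\mu f_1)=O(\varepsilon\sigma^2)$. Equivalently,
$$
\left\|\frac{\beta_k-\mathbb E\beta_k}{\sigma}-\frac{f_1-\mathbb Ef_1}{\sqrt{\operatorname{Var}f_1}}\right\|_2=O(\sqrt\varepsilon)\to0.
$$
In particular $\operatorname{Var}\beta_k\sim\sigma^2$. The variable $f_1$ is binomial, and its variance tends to infinity because $p\to0$ and $np\to\infty$. The central limit theorem for the binomial distribution finishes the proof. ∎

## 3. Proof of Theorem B

For $A\subseteq[n]$, let $b_A$ be the $k$th Betti number of the complex built on the points $(X_i)_{i\in A}$. Put $W=b_{[n]}=\beta_k$. Call $A$ *connected* if its complex is connected.

**Step 1: small sets.** We first check that
$$
b_A=0\ \text{ if }|A|<m,\qquad b_A\in\{0,1\}\ \text{ if }|A|=m. \tag{5}
$$

In the Čech case, every $k$-cycle is a $k$-cycle of the full simplex on $A$. The space of such cycles has dimension $0$ if $|A|<k+2$, and dimension $1$ if $|A|=k+2$.

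In the Vietoris–Rips case, (5) follows from a known fact about clique complexes (see [K1]), whose proof we include. *For $j\ge-1$, a clique complex $K$ on $v\le2j+2$ vertices has reduced Betti number $\tilde\beta_j\le1$, and $\tilde\beta_j=0$ if $v<2j+2$.*

Induct on $v$. For $v=0$, the only nonzero reduced Betti number is $\tilde\beta_{-1}=1$. If $K$ is a nonempty simplex, all reduced Betti numbers vanish. Otherwise some vertex $x$ has a non-neighbour, so its link is a clique complex on at most $v-2$ vertices. The Mayer–Vietoris sequence for $K-x$ and the star of $x$ gives
$$
\tilde\beta_j(K)\le\tilde\beta_j(K-x)+\tilde\beta_{j-1}(\operatorname{lk}x).
$$
By induction, the first term is $0$. The second is at most $1$, and is $0$ if $v<2j+2$. This proves (5).

**Step 2: Möbius inversion.** Define
$$
w_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}b_B,
\qquad\text{so that}\qquad
b_A=\sum_{B\subseteq A}w_B.
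$$
The weight $w_A$ depends only on the points indexed by $A$. It has three further properties.

- **(a)** $|w_A|\le3^{|A|}$.
- **(b)** $w_A=0$ unless $A$ is connected and $|A|\ge m$.
- **(c)** If $|A|=m$, then $w_A=b_A\in\{0,1\}$.

Property (a) follows from $0\le b_B\le2^{|B|}$. Property (c) and the size condition in (b) follow from (5). Finally, suppose $A$ splits into nonempty parts $A_1,A_2$ with no edge between them. Then $b_B=b_{B\cap A_1}+b_{B\cap A_2}$ for all $B\subseteq A$. The alternating sum of each term vanishes, by pairing sets $B$ that differ in one fixed element of the other part. This proves (b).

All error terms will be controlled by one estimate. Any ball of radius $2r$ has probability at most $q:=\|\varphi\|_\infty\operatorname{vol}(B(0,2r))$, and $nq=O(\rho)$. A given tree on $j$ indices is present with probability at most $q^{j-1}$, as one sees by integrating out leaves. By Cayley's formula, the expected number of connected $j$-sets is at most
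$$
\binom njj^{j-2}q^{j-1}\le 3^jn(nq)^{j-1}.
$$
Since $\rho\to0$, summing a geometric series gives, for fixed $a,\ell\ge1$,
$$
\mathbb E\sum_{\substack{U\text{ connected}\\|U|\ge\ell}}a^{|U|}=O_{a,\ell}(n\rho^{\ell-1}). \tag{6}
$$

**Step 3: the mean.** By (a)–(c) and (6),
$$
\lambda=\sum_A\mathbb Ew_A=\binom nm\mathbb Eb_{[m]}+O(n\rho^m).
$$
Let $h(y_2,\dots,y_m)$ be the $k$th Betti number of the complex on $0,y_2,\dots,y_m$ at radius $1$. By (b) and (c), $h$ is the indicator of a bounded set. A change of variables gives
$$
\mathbb Eb_{[m]}=r^{d(m-1)}\int h(y)\int\varphi(x)\prod_{i=2}^m\varphi(x+ry_i)\,dx\,dy.
$$
The inner integral is at most $\|\varphi\|_\infty^{m-1}$. It differs from $\int\varphi^m$ by at most $\|\varphi\|_\infty^{m-1}\sum_i\|\varphi(\cdot+ry_i)-\varphi\|_1$, which tends to $0$ because $r\to0$. Dominated convergence and the identity $n\rho^m=\rho\tau$ now give
$$
\frac\lambda\tau\to c:=\frac1{m!}\int\varphi^m\int h.
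$$

To see that $c>0$, take the following configuration with circumradius slightly greater than $1$.

- In the Čech case, take a regular $(k+1)$-simplex. Each facet fits strictly inside a unit ball, but the whole simplex fits in none. The complex is the boundary of the simplex.
- In the Vietoris–Rips case, take a regular planar $(2k+2)$-gon. Antipodal pairs are at distance greater than $2$, and all other pairs are at distance less than $2$. The complex is the boundary of the $(k+1)$-dimensional cross-polytope.

Each complex is a $k$-sphere and is unchanged by small perturbations of the points. Hence $\int h>0$.

**Step 4: the Chen–Stein computation.** Let $g:\mathbb Z_{\ge0}\to\mathbb R$ satisfy $|g(j+1)-g(j)|\le L$ for all $j$. We show that
$$
\bigl|\mathbb E[Wg(W)-\lambda g(W+1)]\bigr|=O(L\rho\lambda). \tag{7}
$$

For nonempty $A$, put $W_A=b_{[n]\setminus A}$. This nonnegative integer is independent of $w_A$, and
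$$
W-W_A=\sum_{B:\,B\cap A\ne\emptyset}w_B.
$$
Using this independence and $W=\sum_Aw_A$, we have
$$
\begin{aligned}
\mathbb E[Wg(W)-\lambda g(W+1)]
={}&\sum_A\mathbb E\bigl[w_A\bigl(g(W)-g(W_A+1)\bigr)\bigr]\\
&+\sum_A\mathbb E[w_A]\;\mathbb E\bigl[g(W_A+1)-g(W+1)\bigr].
\end{aligned}
$$
The absolute value of the right side is at most $L$ times
$$
\sum_A\mathbb E|w_A(w_A-1)|
\;+\sum_{\substack{A\ne B\\A\cap B\ne\emptyset}}\mathbb E|w_Aw_B|
\;+\sum_{A\cap B\ne\emptyset}\mathbb E|w_A|\,\mathbb E|w_B|. \tag{8}
$$

Consider the first two sums together, taking $B=A$ in the first. By (b) and (c), the product inside an expectation vanishes unless $U=A\cup B$ is connected and $|U|\ge m+1$. A given $U$ arises from at most $3^{|U|}$ pairs $(A,B)$, and by (a) each product is at most $2\cdot9^{|U|}$. By (6), these two sums are $O(n\rho^m)$.

By symmetry, the third sum is at most
$$
\sum_{i=1}^n\Bigl(\sum_{A\ni i}\mathbb E|w_A|\Bigr)^2
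=\frac1n\Bigl(\sum_A|A|\,\mathbb E|w_A|\Bigr)^2
=O(n\rho^{2m-2}).
$$
The last step uses $|A|\,|w_A|\le6^{|A|}$, (b) and (6). Since $m\ge2$, all of (8) is $O(n\rho^m)$, which is $O(\rho\lambda)$ by Step 3. This proves (7).

**Step 5: conclusion.** Taking $g(j)=j$ in (7) gives
$$
|\operatorname{Var}W-\lambda|=O(\rho\lambda).
$$
Taking $g$ from (St) gives, uniformly in $S$,
$$
|\mathbb P(W\in S)-\mathbb P(\operatorname{Po}(\lambda)\in S)|=O(\rho\min\{1,\lambda\}).
$$
Together with Step 3, these are the three estimates of Theorem B.

Statement 1 follows from $\mathbb P(W\ne0)\le\lambda$. Statement 2 follows from the total variation bound and $\lambda\to c\alpha$. For statement 3, we have $\lambda\to\infty$, so $(\operatorname{Po}(\lambda)-\lambda)/\sqrt\lambda\Rightarrow\mathcal N(0,1)$. Since $d_{TV}(W,\operatorname{Po}(\lambda))\to0$ and $\operatorname{Var}W\sim\lambda$, the same limit holds for $(W-\lambda)/\sqrt{\operatorname{Var}W}$. ∎
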